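\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\dif{\mathrm{d}}
\def\mE{\mathbb{E}}
\def\mR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\sH{\mathsf{H}}
\def\sx{\mathsf{x}}
\def\ls{\lesssim}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Div}{div_*}

\begin{document}

\title[Thermalization of stochastic hyperbolic-parabolic equations]{Equipartition and convergence to the Gibbs measure for multi-scale stochastic hyperbolic-parabolic equations}
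\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35L71, 82C31, 70K70}
\keywords{Stochastic hyperbolic-parabolic equations; equipartition; Gibbs measure; relative entropy}

\begin{abstract}
We study the long time behavior of a nonlinear wave equation on an interval, without friction or noise of its own, coupled to a fast stochastic reaction-diffusion equation. The induced damping is summable over the Fourier modes, and every solution of finite energy stays singular to the Gibbs measure. We prove that every such solution nevertheless reaches equipartition of kinetic energy in time average, with an error which is polynomial in time and in the scale separation. Its time averaged energy therefore diverges. When the coupling is through the strain, we show that the occupation measure converges almost surely to the Gibbs measure. No smallness or convexity is required of the nonlinearities. Both results follow from a sublinear bound on a relative entropy in path space.
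\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\eps\le1$ and real numbers $m_1,m_2$ and $\kappa\neq0$. We study the following slow-fast system for $t>0$ and $\xi\in(0,\pi)$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_t^2U=(\Delta-m_1)U+f(U)+BY,\\
&\p_tY=\frac1\eps\big[(\Delta-m_2)Y+g(Y)+B^*U\big]+\sqrt{\frac2\eps}\,\dot W,\\
&U(t,0)=U(t,\pi)=0,\qquad (U,\p_tU,Y)|_{t=0}=x.
\end{aligned}\right.
\end{equation}
Here $\dot W$ is space-time white noise, $f,g:\mR\to\mR$ are bounded and smooth, and the coupling is one of the following:
\begin{itemize}
\item[{\bf(C1)}] $By=\kappa y$, with Dirichlet conditions for $Y$;
\item[{\bf(C2)}] $By=-\kappa\p_\xi y$ and $B^*u=\kappa\p_\xi u$, with Neumann conditions for $Y$.
\end{itemize}
In (C1) the fast field feels the displacement. In (C2) it feels the strain, as in thermoelastic models. For $f(u)=-\sin u$ the slow component is a sine-Gordon string. It exchanges energy with the outside only through $Y$, which is a thermal environment at temperature one.

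\vspace{1mm}
On bounded time intervals, the limit $\eps\to0$ of such systems is governed by the averaging principle; see \cite{CF,Br} for parabolic equations and \cite{FWLL1,FWLL2} for hyperbolic-parabolic ones. R\"ockner, Xie and Yang \cite{RXY} obtained strong and weak rates, as well as normal deviations, for hyperbolic-parabolic systems with trace class noise. They motivate their work by asking what a thermal environment does to the wave over large times. Results on bounded intervals answer this only in part. The averaged equation of \eqref{sys} is Hamiltonian, so it conserves energy and does not see any heating.

\vspace{1mm}
The expected answer goes back to Jeans \cite{Je}. Every mode should eventually acquire the temperature of the environment, the high modes very slowly, and so the field should absorb an unbounded amount of energy. See \cite{BDV} for a numerical study of slow thermalization in a nonlinear wave equation. Convergence to a stationary state is known for finite anharmonic chains coupled to reservoirs \cite{EPR}. For a nonlinear wave equation with weakly dissipative reservoirs, Rey-Bellet and Thomas \cite{RT} proved global existence and invariance of the Gibbs measure, and Wang and Thomas \cite{WT} proved ergodicity under an ultraviolet cutoff. These are the works closest to ours. Without a cutoff there is a well developed ergodic theory of damped wave equations, see \cite{BD,Ma,To,LWXZZ} and the recent papers \cite{LL,BDL}. It relies on a friction which makes the linear equation exponentially stable. Carlen, Fr\"ohlich and Lebowitz \cite{CFL} allow a thermostat which weakens at high frequencies, for a Schr\"odinger equation, and prove relaxation of initial laws which have a density with respect to the Gibbs measure.

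\vspace{1mm}
System \eqref{sys} is outside the scope of these methods. For $f=g=0$, the $k$-th mode of the wave is damped at a rate of order $\eps k^{-4}$ in case (C1) and $\eps k^{-2}$ in case (C2). The nonlinearity acts on this mode at the much larger rate $k^{-1}$, so the dissipation does not control the high modes. Moreover, a solution of finite energy keeps finite energy, while the Gibbs measure lives on states of infinite energy. The relative entropy of the solution is thus infinite at all times.

\vspace{1mm}
We first prove equipartition for both couplings and for every initial state of finite energy, see {\bf Theorem \ref{main1}}. The time average of the kinetic energy of each mode converges to $1/2$, in a time which is at most polynomial in $1/\eps$. In every limit of the occupation measures, the velocity is a white noise and the entropy relative to the Gibbs measure is finite. We then prove that under (C2) the occupation measure converges almost surely to the Gibbs measure, see {\bf Theorem \ref{main2}}. Under (C1) we obtain this last statement only for $f=0$. To our knowledge, these are the first results on the approach to equilibrium from all finite energy data for a nonlinear wave equation with summable damping and no cutoff.

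\vspace{1mm}
The main step is Proposition \ref{key}. Given a large time $T$, we add to the solution a fictitious Gaussian wave which is thermal above the frequency $T^{0.99}$. This hardly changes the low modes, but it makes the entropy small enough to be useful. We then show that the nonlinear equation transports this wave so accurately that the modified path has entropy $o(T)$ relative to an equilibrium process. The construction uses Girsanov's theorem as in generalized couplings \cite{HMS}, a normal form correction in the spirit of \cite{Sh}, and a Wick type counterterm. The idea that a singular starting point may cost only $o(T)$ in entropy is familiar from Bayesian statistics \cite{Ba}. To draw the consequences, we use forward and backward martingales \cite{LZ}, a commutator argument of the type used for random Hamiltonian systems \cite{OVY,FFL}, and the regularity argument of \cite{BR}.

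\vspace{1mm}
Section 2 contains the assumptions and the statements. Section 3 collects known tools and moment estimates. The entropy bound is proved in Section 4, and the two theorems are deduced from it in Section 5.

\vspace{1mm}
{\bf Notations.} Constants $C$ depend only on $f,g,\kappa,m_1,m_2$ and $x$. The exponents $c\in(0,1)$ and $\ell\ge1$ are absolute. All of them may change from line to line. We write $a\ls b$ for $a\le C\eps^{-\ell}b$. The relative entropy is $\Ent(\cdot|\cdot)$, the Hilbert--Schmidt norm is $\|\cdot\|_{HS}$, and $\Av_T[Z]:=T^{-1}\int_0^TZ(t)\dif t$. Time is written as an argument, and subscripts denote Fourier coordinates.

\section{Assumptions and main results}

Let $H=L^2(0,\pi)$, with norm $\|\cdot\|$, and let $e_k=\sqrt{2/\pi}\sin k\xi$ for $k\ge1$. The space $H^\alpha$ has the norm $\|u\|_\alpha^2=\sum k^{2\alpha}\<u,e_k\>^2$. In case (C1) put $h_k=e_k$ for $k\ge1$. In case (C2) put $h_0=\pi^{-1/2}$ and $h_k=\sqrt{2/\pi}\cos k\xi$. Wave variables are expanded in $(e_k)$ and heat variables in $(h_k)$. In particular, $f_k(u)=\<f(u),e_k\>$ and $g_k(y)=\<g(y),h_k\>$. In either basis, $P_n$ projects onto the indices $k\le n$ and $\Pi_n$ onto the indices $k\ge n$.

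Set $\Lambda=m_2-\Delta$ and $D=\Lambda^{-1}B^*$. Then
$$
\Lambda h_k=\lambda_kh_k,\qquad Bh_k=b_ke_k,\qquad De_k=d_kh_k,
$$
where $\lambda_k=k^2+m_2$, $d_k=b_k/\lambda_k$, and $b_k=\kappa$ in case (C1), $b_k=\kappa k$ in case (C2). We assume throughout:

\vspace{1mm}
\noindent{\bf(H)} $f$ and $g$ are $C^4$ and bounded together with their first four derivatives, all $\lambda_k$ are positive, and $\omega_k^2:=k^2+m_1-b_kd_k>0$ for all $k\ge1$.

\vspace{1mm}
The last two conditions say that the quadratic part of the energy is positive. Note that $\omega_k$ is comparable to $k$, and that $|d_k|\le C/k$. Let $\Omega e_k=\omega_ke_k$. In the variables $V=\p_tU$ and $\eta=Y-DU$, system \eqref{sys} reads
\begin{equation}\label{abs}
\left\{\begin{aligned}
&\dif U=V\dif t,\qquad \dif V=\big[-\Omega^2U+B\eta+f(U)\big]\dif t,\\
&\dif\eta=\big[-DV+\eps^{-1}(g(Y)-\Lambda\eta)\big]\dif t+\sqrt{2/\eps}\,\dif W,
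\end{aligned}\right.
\end{equation}
where $W$ is a cylindrical Wiener process on $H$. A solution is a continuous adapted process $X=(U,V,Y)$ in $\cH:=H^1\times H\times H$ which satisfies \eqref{abs} coordinatewise. For a general point $(u,v,y)$ we also write $\eta=y-Du$.

Let $\gamma$ be the Gaussian measure under which all the variables $\omega_ku_k$, $v_k$ and $\lambda_k^{1/2}\eta_k$ are independent and standard. Its $v$-marginal is the white noise measure $\gamma^V$. The Gibbs measure is
$$
\mu:=Z^{-1}e^{-\Phi}\gamma,\qquad
\Phi(u,y):=-\int_0^\pi\Big(\int_0^{u(\xi)}f+\int_0^{y(\xi)}g\Big)\dif\xi .
$$
Its conditional law $\mu^u(\dif y)\propto e^{-\Phi(u,y)}N(Du,\Lambda^{-1})(\dif y)$ is the invariant measure of the fast equation with $u$ frozen. We regard $\mu$ and the occupation measures
$$
\pi_T:=\frac1T\int_0^T\delta_{X(t)}\dif t
$$
as measures on the Hilbert space $\cX$ with norm
$$
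\|(u,v,y)\|_\cX^2:=\|D\Omega u\|^2+\|Dv\|^2+\|\eta\|^2 .
$$
Thus $\cX=H^{-1}\times H^{-2}\times H$ in case (C1), and $\cX=H\times H^{-1}\times H$ in case (C2).

Our first result holds for both couplings.

\begin{theorem}[Equipartition]\label{main1}
Assume {\rm(H)}, and either {\rm(C1)} or {\rm(C2)}. Let $x\in\cH$ and $\eps\in(0,1]$.

\vspace{1mm}
\noindent(i) For every $k\ge1$ we have $\Av_T[V_k^2]\to1$ almost surely, and for $T\ge1$,
\begin{equation}\label{rate}
\mE\Big|\frac1T\int_0^TV_k(t)^2\dif t-1\Big|\le C\eps^{-\ell}k^4\,T^{-c}.
\end{equation}
(ii) Almost surely, every sequence $T_j\to\infty$ has a subsequence along which $\pi_{T_j}$ converges weakly on $\cX$, and every limit $\pi$ satisfies
$$
\Ent(\pi|\mu)\le C,\qquad \pi(\dif u,\dif v,\dif y)=\pi^U(\dif u)\,\gamma^V(\dif v)\,\mu^u(\dif y),
$$
where $\pi^U$ is the $u$-marginal of $\pi$.
\end{theorem}

\begin{remark}
(i) By \eqref{rate}, $\mE\Av_T[\|V\|^2]\ge\frac12\lfloor(\eps^\ell T^c/2C)^{1/4}\rfloor$. So the energy grows at least polynomially in time average. On the other hand, if $g=0$ then \eqref{energy} below bounds the expected energy uniformly for $t\le1/\eps$. In that case the time needed to heat a large fixed number of modes lies between $1/\eps$ and a power of $1/\eps$. We have not optimized the exponents.

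\vspace{1mm}
(ii) There is no invariant probability measure on $\cH$. Otherwise Birkhoff's theorem would give limits of $\pi_T$ carried by $\cH$, whereas $\gamma^V(H)=0$.
\end{remark}

The second result identifies the limit.

\begin{theorem}[Convergence to the Gibbs measure]\label{main2}
Assume {\rm(H)} and {\rm(C2)}. For every $x\in\cH$ and $\eps\in(0,1]$, almost surely,
$$
\lim_{T\to\infty}\frac1T\int_0^T\phi(X(t))\dif t=\int\phi\,\dif\mu\qquad\text{for all }\phi\in C_b(\cX).
$$
The same holds under {\rm(C1)} if $f=0$.
\end{theorem}

\begin{remark}
Under {\rm(C1)} with $f\ne0$, the proof gives $\pi=\mu$ for every limit along which the $u$-marginals are tight in $H$. We have not been able to prove this tightness. The dissipation is then too weak for our estimates to exclude oscillations of amplitude one at intermediate frequencies. Note also that both theorems concern time averages. We do not prove convergence of the law of $X(t)$.
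\end{remark}

\section{Preliminaries}

\subsection{Entropy and time reversal}
We use the Poincar\'e and logarithmic Sobolev inequalities for Gaussian measures \cite{Gr}, and the entropy inequality
\begin{equation}\label{entin}
\int\phi\,\dif\nu\le\Ent(\nu|\nu')+\log\int e^\phi\dif\nu'.
\end{equation}
We also need two known facts about diffusions in $\mR^n$, where $\Sigma$ is a constant matrix. The first is the entropy bound for a Brownian motion with drift \cite[Proposition 1]{Le}, applied conditionally on $Z(0)$ and composed with the solution map.

\begin{lemma}\label{girs}
Let $b$ be Lipschitz, and let $\mathbf P$ be the law on $[0,T]$ of the solution of $\dif Z=b(Z)\dif t+\Sigma\dif W$ with initial law $\nu$. If an adapted process satisfies $\dif Z=(b(Z)+\Sigma\beta)\dif t+\Sigma\dif W$ with $\beta$ progressively measurable, then
$$
\Ent(\Law Z|\mathbf P)\le\Ent(\Law Z(0)|\nu)+\frac12\mE\int_0^T|\beta|^2\dif t.
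$$
\end{lemma}

The second is the stationary case of the time reversal formula \cite{HP}.

\begin{lemma}\label{rev}
Let $\sH\in C^2(\mR^n)$ have a Lipschitz gradient, let $e^{-\sH}$ be integrable, and let $\mathsf J$ be a constant antisymmetric matrix. The equation
$$
\dif Z=(\mathsf J-\tfrac12\Sigma\Sigma^*)\nabla\sH(Z)\dif t+\Sigma\dif W
$$
has an invariant law proportional to $e^{-\sH}$. The time reversal of the corresponding stationary solution is a weak solution of the same equation with $-\mathsf J$ in place of $\mathsf J$.
\end{lemma}

\subsection{Moment estimates}
Write $\eta=\eta^0+\eta^1$, where
$$
\dif\eta^0=-\eps^{-1}\Lambda\eta^0\dif t+\sqrt{2/\eps}\,\dif W,\qquad\eta^0(0)=\eta(0).
$$
This Ornstein--Uhlenbeck process is continuous in $H$, and $\mE\|\eta^0(t)\|^2\le C$. For $t\ge1$ we have $\mE\|\Pi_n\eta^0(t)\|^2\le C/(1+n)$.

\begin{lemma}\label{wp}
For every $x\in\cH$, system \eqref{abs} has a unique solution, and
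\begin{equation}\label{energy}
\mE\big(\|U(t)\|_1^2+\|V(t)\|^2+\|\Lambda^{1/2}\eta^1(t)\|^2\big)\le C\big(1+\eps t+\eps^{-1}\|g\|_\infty^2t\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathsf c_k=\eps b_k/(\lambda_k+i\eps\omega_k)$ and $z_k=V_k+i\omega_kU_k+\mathsf c_k\eta_k^0$. Then $|\mathsf c_k|\le\eps|d_k|\le C\eps/k$, and \eqref{abs} is equivalent to
\begin{equation}\label{zeq}
\begin{aligned}
&\dif z_k=\big[i\omega_kz_k+b_k\eta_k^1+f_k(U)\big]\dif t+\mathsf c_k\sqrt{2/\eps}\,\dif W_k,\\
&\p_t\eta^1=-DV+\eps^{-1}(g(Y)-\Lambda\eta^1),\qquad\eta^1(0)=0.
\end{aligned}
\end{equation}
The noise in \eqref{zeq} is Hilbert--Schmidt, $B\Lambda^{-1/2}$ is bounded, and $\|\Lambda^{1/2}e^{-t\Lambda}\|\le t^{-1/2}$. So the contraction principle gives a unique global solution for which $(z,\Lambda^{1/2}\eta^1)$ is continuous in $l^2\times H$. Every solution of \eqref{abs} belongs to this class.

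Let $\mathcal E=\frac12\sum|z_k|^2+\frac12\|\Lambda^{1/2}\eta^1\|^2+\Phi(U,0)$. We apply It\^o's formula to each mode and sum. Since $\operatorname{Re}z_k=V_k+\eta_k^0\operatorname{Re}\mathsf c_k$, the terms $V_kb_k\eta_k^1$ and $V_kf_k(U)$ cancel. The drift of $\mathcal E$ is
$$
\sum_k\eta_k^0\operatorname{Re}\mathsf c_k\big(b_k\eta_k^1+f_k(U)\big)+\frac1\eps\sum_k|\mathsf c_k|^2+\frac1\eps\<\Lambda\eta^1,g(Y)-\Lambda\eta^1\>.
$$
By Young's inequality this is at most $C\eps(1+\|\eta^0\|^2)+C\eps^{-1}\|g\|_\infty^2$. As $|\Phi(U,0)|\le C\|U\|$, estimate \eqref{energy} follows.
\end{proof}

\begin{lemma}\label{mom}
For all $t\ge0$ and $n\ge1$,
\begin{align}
\mE\|X(t)\|_\cX^2&\ls(1+t)^{1-c},\label{sub}\\
\Ent\big(\Law P_n\eta(1)\,\big|\,N(0,P_n\Lambda^{-1})\big)&\ls1.\label{ent1}
\end{align}
\end{lemma}

\begin{proof}
For $k\ge1$, the vector $(\omega_kU_k,V_k,\lambda_k^{1/2}\eta_k)$ solves a linear equation with matrix
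$$
\mathsf A=\begin{pmatrix}0&\omega&0\\-\omega&0&\beta\\0&-\beta&-\alpha\end{pmatrix},\qquad
\omega=\omega_k,\quad\beta=b_k\lambda_k^{-1/2},\quad\alpha=\lambda_k/\eps,
$$
forced by a bounded drift and an additive noise, both of size $\ls k$. Call a quantity tame if it is $\ls k^\ell$. Then $\omega,|\beta|,\alpha$ and their inverses are tame.

Let $\sx(t)=e^{t\mathsf A}\sx(0)$ with $|\sx(0)|=1$, and let $I_i=\int_0^t\sx_i^2$. Since $(|\sx|^2)'=-2\alpha\sx_3^2$, the norm $|\sx|$ is nonincreasing and $I_3$ is tame. We integrate the identities
$$
(\sx_1\sx_2)'=\omega\sx_2^2-\omega\sx_1^2+\beta\sx_1\sx_3,\qquad
(\sx_2\sx_3)'=\beta\sx_3^2-\beta\sx_2^2-\omega\sx_1\sx_3-\alpha\sx_2\sx_3.
$$
This gives $I_1\le2I_2+\tau$ and $I_2\le\tau(1+I_1^{1/2})$, with $\tau$ tame. Hence $t|\sx(t)|^2\le I_1+I_2+I_3$ is tame, uniformly in $t$. So $\|e^{t\mathsf A}\|\le1/2$ at some tame time, and variation of constants yields
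$$
\sup_t\mE(U_k^2+V_k^2+\eta_k^2)\ls k^\ell .
$$
The mode $k=0$ in case (C2) is an Ornstein--Uhlenbeck process with a bounded extra drift. Using \eqref{energy} for $k>n$, we get $\mE\|X(t)\|_\cX^2\ls n^{\ell+1}+(1+t)n^{-2}$. Optimizing in $n$ proves \eqref{sub}.

Let $\eta^*\sim N(0,\Lambda^{-1})$ be independent of $W$. The process
$$
\eta(t)+(1-t)e^{-t\Lambda/\eps}(\eta^*-\eta(0)),\qquad0\le t\le1,
$$
goes from $\eta^*$ to $\eta(1)$. It solves the equation of $\eta^0$ with the extra drift $-DV+\eps^{-1}g(Y)-e^{-t\Lambda/\eps}(\eta^*-\eta(0))$, whose second moment in $H$ is $\ls1$. Lemma \ref{girs} gives \eqref{ent1}.
\end{proof}

The next estimate is pathwise. It reduces compactness to a bound on the velocity.

\begin{lemma}\label{tail}
For all $n\ge0$ and $T>0$,
$$
\Av_T\big[\|\Pi_nX\|_\cX^2\big]\ls\Av_T\big[\|D\Pi_nV\|^2+\|\Pi_n\eta^0\|^2\big]+\frac1{(1+n)^2}+\frac{\|x\|_\cX^2+\|X(T)\|_\cX^2}T .
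$$
\end{lemma}

\begin{proof}
By \eqref{zeq} and Young's convolution inequality,
$$
\Av_T[(\eta_k^1)^2]\le\lambda_k^{-2}\Av_T[(g_k(Y)-\eps d_kV_k)^2].
$$
This bounds the contribution of $\eta$. Next, since $|b_k|\le C\omega_k$,
$$
(U_kV_k)'=V_k^2-\omega_k^2U_k^2+U_k\big(b_k\eta_k+f_k(U)\big)\le V_k^2-\tfrac12\omega_k^2U_k^2+C\big(\eta_k^2+f_k(U)^2\big).
$$
Multiply by $d_k^2$, average in time and sum over $k\ge n$.
\end{proof}

\section{A sublinear entropy bound}

\subsection{Galerkin approximation}
In this section $T\ge T_0$, where $T_0$ is large and does not depend on $\eps$. Put
$$
J=T^{0.52},\quad M=\lceil T^{0.54}\rceil,\quad K=\lceil T^{0.99}\rceil,\quad L=\lceil T^4\rceil,\quad\delta=T^{-0.02}.
$$
These parameters satisfy
\begin{equation}\label{par}
M\le K\le T\le M^2,\qquad\frac{J^2}{M^2}+\frac T{J^2}+\frac{T^{1/2}}M\ls\delta^2,\qquad\frac{M^7}{K^4}\ls T^{-0.18}.
\end{equation}
Let $Q=P_L-P_M$. On $P_LH$ define $\Theta e_k=\theta_ke_k$, where
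$$
\theta_k=\min\{1,k^2/K^2\},\qquad\text{and set}\qquad s_k=\theta_k/k,\qquad\Gamma=\delta\,\Omega^{-1}\Theta^2.
$$
We have
\begin{equation}\label{sk}
s_j\le\frac1K,\qquad\sum_js_j^2\ls\frac1K,\qquad\frac{s_j}{s_k}\le1+\frac{|j-k|}M\quad\text{for }k>M.
\end{equation}
For the last bound, note that $s_j/s_k\le j/k$ if $j\ge k$, and $s_j/s_k\le\max\{1,k/\max(j,K)\}$ if $j<k$. We renormalize the nonlinearity by setting
$$
\sigma^2(\xi)=\sum_{k\le L}\theta_k^2\omega_k^{-2}e_k(\xi)^2\le\frac CK,\qquad f_T(u)=f(u)-\tfrac12\sigma^2f''(u).
$$
We write $f_T'$ for the derivative in $u$. Our reference process is a Galerkin system on $P_L\cH$ with a weak additional thermostat:
\begin{equation}\label{ref}
\left\{\begin{aligned}
&\dif u=v\dif t,\qquad\dif v=\big[-\Omega^2u+B\eta+P_Lf_T(u)-\Gamma v\big]\dif t+\sqrt{2\Gamma}\,\dif W',\\
&\dif\eta=\big[-Dv+\eps^{-1}(P_Lg(y)-\Lambda\eta)\big]\dif t+\sqrt{2/\eps}\,P_L\dif W.
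\end{aligned}\right.
\end{equation}
Here $W'$ is a Brownian motion in $P_LH$ independent of $W$. Let $\Phi_T$ be $\Phi$ with $f_T$ in place of $f$. In the coordinates $(u,v,y)$, system \eqref{ref} has the form considered in Lemma \ref{rev}, with
$$
\sH=\tfrac12\big(\|\Omega u\|^2+\|v\|^2+\|\Lambda^{1/2}\eta\|^2\big)+\Phi_T(u,y).
$$
Let $\mu_T\propto e^{-\sH}$, and let $\mathbf P_T$ be the law on $[1,T]$ of the solution of \eqref{ref} which has law $\mu_T$ at time one.

\begin{proposition}\label{key}
On an extension of the probability space, there is a continuous process $\tilde X=(\tilde U,\tilde V,\tilde Y)$ in $P_L\cH$, defined for $1\le t\le T$, such that
\begin{align}
\sup_{1\le t\le T}\mE\big(\|\tilde U(t)-U(t)\|^2+\|\tilde X(t)-X(t)\|_\cX^2\big)&\ls T^{-0.18},\label{close}\\
\Ent(\Law\tilde X|\mathbf P_T)&\ls T^{0.99}.\label{entT}
\end{align}
\end{proposition}

All estimates in the rest of this section are uniform in $t\in[1,T]$. Errors in the velocity equation are measured by
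$$
\|w\|_*^2:=\sum_{k\le L}\frac k{\theta_k^2}w_k^2=\sum_{k\le L}\frac{w_k^2}{ks_k^2},\qquad\text{so that}\quad\|\Gamma^{-1/2}w\|^2\ls\delta^{-1}\|w\|_*^2.
$$

\subsection{The auxiliary wave}
For $w\in W^{1,2}(0,\pi)$ let $w_{kj}=\<we_j,e_k\>$. Then $w_{kj}=\check w_{k-j}-\check w_{k+j}$, where $\check w_n=\pi^{-1}\int_0^\pi w\cos n\xi\,\dif\xi$. Parseval's identity gives
\begin{equation}\label{mat}
\begin{gathered}
\sum_jw_{kj}^2\ls\|w\|^2,\qquad\sum_j(k-j)^2w_{kj}^2\ls\|\p_\xi w\|^2,\\
\sum_{j\le M<k}w_{kj}^2\ls\sum_{n\ge1}n\check w_n^2\ls\|w\|\,\|\p_\xi w\|.
\end{gathered}
\end{equation}
Fix a smooth probability density $\vartheta$ supported in $(0,1)$, and put
$$
a(t)=f'(U(t)),\qquad\hat a(t)=\int_0^1\vartheta(s)\,a(t-s/J)\dif s.
$$
The process $\hat a$ is adapted, and $\|\p_t^n\hat a\|_\infty\le CJ^n$ for $n=0,1,2$. By \eqref{energy},
\begin{equation}\label{abd}
\mE\big(\|\p_\xi a\|^2+\|\p_\xi\hat a\|^2\big)\ls T,\qquad\mE\|\hat a-a\|^2\ls T/J^2.
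\end{equation}
Viewing $\hat a$ as a multiplication operator, define symmetric operators on $P_LH$ by
$$
A=Q\hat aQ,\qquad S=\tfrac12\Omega^{-1}A\Omega^{-1},\qquad R=I+S.
$$
The operator norms of $S$ and $\Omega^{-2}A$ are at most $CM^{-2}\le1/2$. The trace norm of $S$ is at most $C/M$.

Let $(q,p)$ solve
$$
\dif q=R^{-1}\Omega p\,\dif t,\qquad\dif p=-\big(\Omega R^{-1}q+\delta\Omega^{-1}p\big)\dif t+\sqrt{2\delta\Omega^{-1}}\,\dif W',
$$
where $(q(1),p(1))$ is standard Gaussian in $P_LH\times P_LH$ and independent of $W$ and $W'$. Let $\cG$ be the $\sigma$-field generated by the whole path of $W$. Given $\cG$, this equation is the sum of a rotation and an Ornstein--Uhlenbeck equation, and both preserve the standard Gaussian law. Hence \emph{for each $t$, the pair $(q(t),p(t))$ is standard Gaussian and independent of $\cG$}. We write $\mE_\cG$ for the conditional expectation.

The auxiliary wave and its time derivative are
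$$
\zeta=\Theta\Omega^{-1}Rq,\qquad\dot\zeta=\Theta p+\Theta\Omega^{-1}\dot Sq.
$$
For $\cG$-measurable $w\in H$,
\begin{equation}\label{cov}
\mE_\cG\<w,\zeta\>^2\ls\sum_js_j^2w_j^2,\qquad\mE_\cG\|\Theta\Omega^{-1}\dot Sq\|^2\ls\frac{J^2}{K^4M}.
\end{equation}
In particular, $\mE(\|\zeta\|^2+\|D\dot\zeta\|^2)\ls1/K$ and $\mE\dot\zeta_k^2\ls1$. The correction $S$ is chosen so that $\zeta$ almost solves the linearized equation.

\begin{lemma}\label{lin}
We have
$$
\dif\dot\zeta=\big[-\Omega^2\zeta+Q(a\zeta)+\rho\big]\dif t+\sqrt{2\Gamma}\,\dif W',\qquad\text{with}\quad\mE\|\rho\|_*^2\ls\delta^2\log T.
$$
\end{lemma}

\begin{proof}
Use $R-R^{-1}=2S-S^2R^{-1}$ and $A\Omega^{-1}R=2\Omega S+2\Omega S^2$. A direct computation gives the equation with $\rho=\rho^1+\rho^2+\rho^3+\rho^4$, where
\begin{align*}
\rho^1&=-\delta\Theta\Omega^{-1}p,\\
\rho^2&=\Theta\big[-\Omega S^2(R^{-1}+2I)q+\Omega^{-1}\ddot Sq+\Omega^{-1}\dot SR^{-1}\Omega p\big],\\
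\rho^3&=(\Theta A-Q\hat a\Theta)\Omega^{-1}Rq,\\
\rho^4&=Q\big((\hat a-a)\zeta\big).
\end{align*}
First, $\mE\|\rho^1\|_*^2\ls\delta^2\sum_{k\le L}k^{-1}\ls\delta^2\log T$.

Multiplication by $\hat a$ has norm $\ls\|\hat a\|_{W^{1,2}}$ on $H^1$. Therefore
$$
\|\Omega^{3/2}S^2\|_{HS}\ls\|\Omega A\Omega^{-1}\|\,\|S\|_{HS}\ls M^{-3/2}\|\hat a\|_{W^{1,2}}.
$$
Since $\|\Omega^{-3/2}Q\|_{HS}\ls1/M$, we also have $\|\Omega^{-1/2}\ddot S\|_{HS}\ls J^2/M^2$ and
$$
\|\Omega^{-1/2}\dot SR^{-1}\Omega\|_{HS}=\tfrac12\big\|\Omega^{-3/2}\dot A\,(I+\tfrac12\Omega^{-2}A)^{-1}\big\|_{HS}\ls J/M.
$$
Thus $\mE\|\rho^2\|_*^2\ls T/M^3+J^2/M^2\ls\delta^2$.

For the third term,
$$
\mE_\cG\|\rho^3\|_*^2\ls\sum_{M<k\le L}\sum_{j\le L}\frac k{j^2}\Big(1_{j>M}-\frac{\theta_j}{\theta_k}\Big)^2\hat a_{kj}^2.
$$
The ratio $\theta_j/\theta_k$ lies between $1$ and $j^2/k^2$. So for $j>M$ we have $j^{-1}|1-\theta_j/\theta_k|\le2|j-k|/(kM)$. For $j\le M$, the coefficient of $\hat a_{kj}^2$ is $k^{-1}(s_j/s_k)^2$, which is controlled by \eqref{sk}. By \eqref{mat} and \eqref{abd},
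$$
\mE\|\rho^3\|_*^2\ls\frac{\log T}{M^2}\,\mE\|\p_\xi\hat a\|^2+\frac1M\,\mE\!\!\sum_{j\le M<k}\hat a_{kj}^2\ls\frac{T\log T}{M^2}+\frac{T^{1/2}}M.
$$
Finally, let $w=\hat a-a$. By \eqref{cov}, \eqref{sk} and \eqref{mat},
$$
\mE_\cG\|\rho^4\|_*^2\ls\sum_{M<k\le L}\frac1k\sum_j\frac{s_j^2}{s_k^2}w_{kj}^2\ls\big(\|w\|^2+M^{-2}\|\p_\xi w\|^2\big)\log T.
$$
We conclude by \eqref{abd} and \eqref{par}.
\end{proof}

Next we estimate the change in the nonlinear force,
$$
\Xi:=f(U)-f_T(U+\zeta).
$$

\begin{lemma}\label{nonlin}
We have
\begin{align}
\mE\|Q(\Xi+a\zeta)\|_*^2&\ls\delta^2\log T,\label{high}\\
\mE\big(M^4\|P_M\Xi\|^2+\|P_M\dot\Xi\|^2\big)&\ls M^7/K^4.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Put $\cR=-(\Xi+a\zeta)=f_T(U+\zeta)-f(U)-f'(U)\zeta$.

\vspace{1mm}
\noindent{\bf Step 1.} We bound single coordinates of $\cR$. Given $\cG$, the variable $\zeta(\xi)$ is centered Gaussian with variance $\sigma^2(\xi)(1+O(M^{-2}))$. Expand $f$ to fourth order and use $M^2\ge K$. The counterterm in $f_T$ cancels the leading part of the mean, and we get, uniformly in $\xi$,
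\begin{equation}\label{tay}
|\mE_\cG\cR|\ls K^{-2},\qquad|\mE_\cG f_T'(U+\zeta)-a|+\mE_\cG|f_T'(U+\zeta)-a|^2\ls K^{-1}.
\end{equation}
The conditional covariance of $\zeta$ has norm $\ls K^{-2}$. So the Gaussian Poincar\'e inequality reads
\begin{equation}\label{poi}
\operatorname{Var}\big(\psi(\zeta)\,\big|\,\cG\big)\ls K^{-2}\,\mE_\cG\|\nabla\psi(\zeta)\|^2.
\end{equation}
The gradient of $\cR_k$ with respect to $\zeta$ is $P_L[(f_T'(U+\zeta)-a)e_k]$. Hence
\begin{equation}\label{Rk}
\mE\cR_k^2\ls K^{-3}\qquad\text{for all }k.
\end{equation}

\noindent{\bf Step 2.} We prove \eqref{high}. By \eqref{Rk}, the modes $M<k\le K$ contribute $\ls K\sum_{k>M}k^{-3}\ls K/M^2\ls\delta^2$.

For $k>K$ we use spatial regularity. We have
$$
\mE_\cG|\zeta(\xi)-\zeta(\xi')|^2+|\sigma(\xi)-\sigma(\xi')|^2\ls\sum_jj^{-2}|e_j(\xi)-e_j(\xi')|^2\ls|\xi-\xi'|,
$$
and $|U(\xi)-U(\xi')|^2\le\|U\|_1^2|\xi-\xi'|$. The function $f(u+z)-f(u)-f'(u)z$ has $z$-derivative $O(|z|)$ and $u$-derivative $O(z^2)$. Using the equivalence of Gaussian moments and $\sigma^2\ls1/K$, we obtain
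$$
\mE|\cR(\xi)-\cR(\xi')|^2\ls\big(K^{-1}+K^{-2}\mE\|U\|_1^2\big)|\xi-\xi'|\ls TK^{-2}|\xi-\xi'|.
$$
As $\cR$ vanishes at $0$ and $\pi$, this also holds for its odd $2\pi$-periodic extension. Parseval's identity for the increment of length $1/n$ gives
$$
\sum_{n\le k\le2n}k\,\mE\cR_k^2\ls T/K^2\ls\delta^2.
$$
There are $O(\log T)$ dyadic blocks between $K$ and $L$, and \eqref{high} follows.

\vspace{1mm}
\noindent{\bf Step 3.} We prove \eqref{low}. Let $k\le M$. By \eqref{mat} and \eqref{abd},
\begin{equation}\label{j2}
\mE\sum_jj^2a_{kj}^2\ls M^2+T\ls M^2.
\end{equation}
Since $s_j\le j/K^2$, estimates \eqref{cov} and \eqref{Rk} give $\mE\Xi_k^2\ls M^2/K^4$. This bounds the first term of \eqref{low}. For the second term, write
$$
\dot\Xi_k=\<a-f_T'(U+\zeta),Ve_k\>-\<f_T'(U+\zeta)e_k,\Theta p\>-\<f_T'(U+\zeta)e_k,\Theta\Omega^{-1}\dot Sq\>.
$$
By \eqref{tay} and \eqref{poi}, the first summand has second moment $\ls K^{-2}\mE\|V\|^2\ls T/K^2$. In the second summand, $p$ is independent of $(\cG,q)$ and $\theta_j\le\min\{1,j/K\}$. By \eqref{tay} and \eqref{j2}, its second moment is
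$$
\mE\big\|\Theta P_L[f_T'(U+\zeta)e_k]\big\|^2\ls\frac1K+\mE\sum_j\theta_j^2a_{kj}^2\ls\frac{M^2}{K^2}.
$$
The third summand is smaller, by \eqref{cov}. So $\mE\|P_M\dot\Xi\|^2\ls M^3/K^2\le M^7/K^4$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
The thermostat $\Gamma$ is too weak to absorb the low modes of $\Xi$. We move them into the heat equation instead. Let $\mathsf n$ be a standard Gaussian vector in the span of $\{h_k:k\le M\}$, independent of everything else, and let $M'\le M+1$ be its dimension. Define
\begin{gather*}
\chi=\sum_{k=1}^Mb_k^{-1}\Xi_kh_k+T^{-10}\mathsf n,\\
\tilde U=P_LU+\zeta,\qquad\tilde V=P_LV+\dot\zeta,\qquad\tilde\eta=P_L\eta+\chi,\qquad\tilde Y=\tilde\eta+D\tilde U.
\end{gather*}
Since $|b_k|\ge|\kappa|$, estimate \eqref{low} gives
\begin{equation}\label{chi}
\mE\big(\|\Lambda\chi\|^2+\|\dot\chi\|^2\big)\ls T^{-0.18}.
\end{equation}
By Lemma \ref{wp}, the modes $k>L$ contribute $\ls1/L+T/L^2$ to the left side of \eqref{close}. Together with \eqref{cov} and \eqref{chi}, this proves \eqref{close}. We prove \eqref{entT} in two steps.

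\vspace{1mm}
\noindent{\bf Step 1.} We estimate the cost of the drift. By \eqref{abs} and Lemma \ref{lin}, the process $\tilde X$ solves \eqref{ref} with an additional drift $r^1$ in the equation for $v$, and $r^2$ in the equation for $\eta$. They are
\begin{align*}
r^1&=Q(\Xi+a\zeta)+\rho+\Gamma\tilde V+P_L\big[f_T(U+\zeta)-f_T(\tilde U)\big]-T^{-10}B\mathsf n,\\
r^2&=D\dot\zeta+\dot\chi+\eps^{-1}\Lambda\chi+\eps^{-1}P_L\big[g(Y)-g(\tilde Y)\big].
\end{align*}
The first two terms of $r^1$ are bounded in Lemmas \ref{lin} and \ref{nonlin}. For the third, $\theta_k^2/k\le\min\{1/K,1/k\}$ gives
$$
\mE\|\Gamma\tilde V\|_*^2\ls\delta^2\sum_{k\le L}\frac{\theta_k^2}k\,\mE\big(V_k^2+\dot\zeta_k^2\big)\ls\delta^2\Big(\frac TK+\log T\Big).
$$
The last two terms contribute $\ls T^{-3}$, because $\|w\|_*^2\ls T^4\|w\|^2$ and $\mE\|U-P_LU\|^2\ls T^{-7}$. Hence
$$
\mE\|\Gamma^{-1/2}r^1\|^2\ls\delta\,(T/K+\log T)\ls T^{-0.01}.
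$$
By \eqref{cov}, \eqref{chi} and \eqref{close}, $\mE\|r^2\|^2\ls T^{-0.18}$. Lemma \ref{girs} now yields
$$
\Ent(\Law\tilde X|\mathbf P_T)\ls\Ent(\Law\tilde X(1)|\mu_T)+T^{0.99}.
$$

\noindent{\bf Step 2.} We estimate the initial entropy. All processes are evaluated at time one. Let $\gamma_L$ be the image of $\gamma$ under $P_L$. Since $|\Phi_T|\le C(\|u\|+\|\eta\|)$, replacing $\mu_T$ by $\gamma_L$ changes the entropy by $\ls1$.

Put $\sx=(\Omega\tilde U,\tilde V,\Lambda^{1/2}P_M\tilde\eta)$. The remaining coordinates $Q\tilde\eta=Q\eta$ are $\cG$-measurable. By the chain rule, the convexity of the entropy and \eqref{ent1},
$$
\Ent(\Law\tilde X(1)|\gamma_L)\ls1+\mE\Ent\big(\Law(\sx|\cG)\,\big|\,N(0,I)\big).
$$
Given $\cG$, the map $(q,p,\mathsf n)\mapsto\sx$ is a block triangular diffeomorphism. Its Jacobian is the constant
$$
\mathcal J=(\det\Theta)^2\det R\,\prod_{k\le M}\big(T^{-10}\lambda_k^{1/2}\big).
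$$
So the conditional entropy equals $\frac12(\mE_\cG|\sx|^2-2L-M')-\log\mathcal J$. We have
$$
-\log\det\Theta=2\sum_{k\le K}\log(K/k)\le2K,\qquad|\log\det R|\le C.
$$
Thus $-\log\mathcal J\ls K+M\log T$. Moreover,
$$
\mE_\cG\|\Omega\tilde U\|^2\le\|\Omega U\|^2+\operatorname{Tr}R^2\le\|\Omega U\|^2+L+C,\qquad\mE_\cG\|\tilde V\|^2\le\|V\|^2+L+C.
$$
Finally, \eqref{ent1} and \eqref{entin} with $\phi=\frac14\|\Lambda^{1/2}P_M\eta\|^2$ give $\mE\|\Lambda^{1/2}P_M\eta\|^2\ls M$. By \eqref{chi}, the same bound holds for $\tilde\eta$. The terms $2L$ cancel, and the initial entropy is $\ls K+M\log T\ls T^{0.99}$. \qed

\section{Equipartition and convergence to the Gibbs measure}

\subsection{Fluctuation estimates}
From now on, derivatives are taken in the coordinates $(u,v,y)$. On $P_L\cH$, let
$$
\cA=\sum_{k=1}^L\Big[v_k\p_{u_k}+\big(-\omega_k^2u_k+b_k\eta_k+\<f_T(u),e_k\>\big)\p_{v_k}\Big]
$$
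be the Hamiltonian part of the generator of \eqref{ref}. For a vector field $\varphi=\sum_{k\le L}\varphi_kh_k$, put
$$
\Div\varphi=\sum_k\big(\p_{y_k}\varphi_k-\varphi_k\p_{y_k}\sH\big),\qquad\text{where}\quad\p_{y_k}\sH=\lambda_k\eta_k-g_k(y).
$$
We have $[\cA,\p_{y_k}]=-b_k\p_{v_k}$ and $\cA\,\p_{y_k}\sH=-b_kv_k$. Therefore
\begin{equation}\label{comm}
\cA\Div\varphi-\Div(\cA\varphi)=\sum_{k=1}^Lb_k\big(v_k\varphi_k-\p_{v_k}\varphi_k\big).
\end{equation}
The next lemma shows that both terms on the left have small time averages.

\begin{lemma}[Fluctuation estimate]\label{fluc}
Let $\varphi\in C^1$ and $\psi\in C^2$, and evaluate all integrands at $\tilde X(t)$. Then
\begin{align*}
\mE\Big|\int_1^T\Div\varphi\,\dif t\Big|&\ls T^{0.495}\Big(\mE\int_1^T\|\varphi\|^2\dif t\Big)^{1/2},\\
\mE\Big|\int_1^T\cA\psi\,\dif t\Big|&\ls T^{0.495}\Big(\mE\int_1^T\big(\|\nabla_y\psi\|^2+\|\nabla_v\psi\|^2\big)\dif t\Big)^{1/2}\\
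&\quad+\mE|\psi(\tilde X(1))|+\mE|\psi(\tilde X(T))|.
\end{align*}
\end{lemma}

\begin{proof}
We first work under $\mathbf P_T$. Since $\dif y=-\eps^{-1}\nabla_y\sH\,\dif t+\sqrt{2/\eps}\,P_L\dif W$, the Stratonovich integral of $\varphi$ satisfies
$$
\int_1^T\<\varphi,\circ\,\dif y\>=\frac1\eps\int_1^T\Div\varphi\,\dif t+\sqrt{\frac2\eps}\int_1^T\<\varphi,\dif W\>.
$$
By Lemma \ref{rev} the same formula holds for the reversed process, while the left side changes sign. Adding the two formulas gives
$$
\int_1^T\Div\varphi\,\dif t=\mathfrak m+\mathfrak m'.
$$
Here $\mathfrak m$ and $\mathfrak m'$ are the terminal values of a forward and a backward continuous local martingale, each with bracket $\frac\eps2\int_1^T\|\varphi\|^2\dif t$.

Next, the forward and backward generators differ only in the sign of $\cA$. Subtracting the two It\^o formulas for $\psi$, we find that $\int_1^T\cA\psi\,\dif t$ is the increment of $\psi$ plus two such martingale terms. Their brackets are $\ls\int_1^T(\|\nabla_y\psi\|^2+\|\nabla_v\psi\|^2)\dif t$.

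By \eqref{entT}, $\Law\tilde X\ll\mathbf P_T$, so these identities between path functionals also hold for $\tilde X$. For each martingale term and each $s>0$, the $\mathbf P_T$-expectation of $\exp(s|\mathfrak m|-\frac{s^2}2\<\mathfrak m\>)$ is at most $2$. By \eqref{entin} and \eqref{entT},
$$
\mE|\mathfrak m(\tilde X)|\ls s^{-1}T^{0.99}+s\,\mE\<\mathfrak m\>(\tilde X).
$$
It remains to optimize in $s$.
\end{proof}

We apply this to four kinds of observables. For a sequence with $|\tau_k|\le1$, put
$$
G^\tau=\sum_{k\ge1}\tau_kd_k^2(v_k^2-1).
$$
For $\phi\in C_c^\infty(P_n\cH)$, viewed as a cylindrical function, and for $k\le n$, put
\begin{gather*}
G^v=\p_{v_k}\phi-v_k\phi,\qquad G^y=\p_{y_k}\phi-\big(\lambda_k\eta_k-g_k(y)\big)\phi,\\
G^u=\sum_{j=1}^n\Big[v_j\p_{u_j}\phi+\big(-\omega_j^2u_j+b_j\eta_j+f_j(u)\big)\p_{v_j}\phi\Big].
\end{gather*}

\begin{lemma}\label{obs}
Each of these observables satisfies $\mE|\Av_T[G(X)]|\ls T^{-c}$ for $T\ge1$. The constant may depend on $\phi$, but not on $\tau$.
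\end{lemma}

\begin{proof}
By \eqref{energy}, we may assume that $T\ge T_0$ and $L\ge n$, and we may discard the time interval $[0,1]$.

The functions $G^v,G^y,G^u$ are bounded, and Lipschitz for the norm $\|u\|+\|(u,v,y)\|_\cX$. So \eqref{close} allows us to replace $X$ by $\tilde X$. On $P_L\cH$ we have $G^y=\Div(\phi h_k)$ and $G^u=\cA\phi+O(1/K)$. Also, $-b_kG^v$ is given by \eqref{comm} with $\varphi=\phi h_k$. In these cases all the functions on the right sides in Lemma \ref{fluc} are bounded uniformly in $T$, and the claim follows.

For $G^\tau$, take $\varphi_k=\tau_kd_k\lambda_k^{-1}v_k$. Then the right side of \eqref{comm} is $G^\tau+O(1/L)$, and
$$
\psi:=\Div\varphi=-\sum_{k=1}^L\tau_kd_kv_k\big(\eta_k-\lambda_k^{-1}g_k(y)\big).
$$
At any point $\sx\in P_L\cH$,
$$
|\psi|+\|\nabla_y\psi\|^2+\|\nabla_v\psi\|^2+\|\cA\varphi\|^2\ls1+\|\sx\|_\cX^2.
$$
Furthermore, $|G^\tau(\sx)-G^\tau(\sx')|\le\|\sx-\sx'\|_\cX(\|\sx\|_\cX+\|\sx'\|_\cX)$. Put $N_T=\mE\Av_T[\|X\|_\cX^2]$, which is finite. Lemma \ref{fluc}, \eqref{close} and \eqref{sub} give
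$$
\mE|\Av_T[G^\tau(X)]|\ls T^{-c}(1+N_T)^{1/2}.
$$
Take $\tau_k\equiv1$, and use Lemma \ref{tail} with $n=0$ together with \eqref{sub}. We get $N_T\ls1+(1+N_T)^{1/2}$. Hence $N_T\ls1$, which finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\noindent{\bf Step 1.} We prove (i) and the compactness. Estimate \eqref{rate} is Lemma \ref{obs} with $\tau$ the indicator of $\{k\}$, because $d_k^{-2}\ls k^4$.

Let $t_j=j^{2/c}$. By Lemma \ref{obs} and \eqref{sub}, the variables $|\Av_{t_j}[G(X)]|$ and $\|X(t_j)\|_\cX^2/t_j$ have summable expectations. So they tend to zero almost surely. Since $t_{j+1}/t_j\to1$, the time averages of a bounded or nonnegative function have the same upper and lower limits along $(t_j)$ as for $T\to\infty$. Thus, almost surely,
\begin{equation}\label{as}
\Av_T[V_k^2]\to1,\qquad\Av_T[\|D\Pi_nV\|^2]\to\sum_{k\ge n}d_k^2,\qquad\Av_T[G(X)]\to0
\end{equation}
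for $G=G^v,G^y,G^u$. By separability in the $C^1$ norm, one null set serves for all $k$, $n$ and $\phi$. This proves (i).

The process $\eta^0$ differs from a stationary ergodic Ornstein--Uhlenbeck process by an exponentially decaying term. So $\Av_T[\|\Pi_n\eta^0\|^2]\to\sum_{k\ge n}\lambda_k^{-1}$ almost surely. Lemma \ref{tail}, applied along $(t_j)$, now gives
$$
\limsup_{T\to\infty}\Av_T[\|\Pi_nX\|_\cX^2]\ls\frac1{1+n}\qquad\text{for all }n\ge0.
$$
Hence $(\pi_{T_j})$ is tight on $\cX$ for every sequence $T_j\to\infty$.

Fix a sample point with these properties, and a limit $\pi$. The force $f(U(t))$ stays in a closed ball $\mathbb B\subset H$, which is compact and metrizable in the weak topology. Along a further subsequence, the occupation measures of $(X,f(U))$ converge to a measure $\hat\pi$ on $\cX\times\mathbb B$ with first marginal $\pi$. Denote the second variable by $F$. By \eqref{as},
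\begin{equation}\label{ibp}
\int G^v\dif\hat\pi=\int G^y\dif\hat\pi=\int G^u\dif\hat\pi=0,
\end{equation}
where $f_j(u)$ is replaced by $F_j$ in $G^u$.

\vspace{1mm}
\noindent{\bf Step 2.} We identify the velocity. The first identity in \eqref{ibp} says that the image of $\pi$ under $P_n$, multiplied by $e^{\|v\|^2/2}$, has zero distributional gradient in $v$. Hence $v$ has law $\gamma^V$ and is independent of $w:=(u,y)$. Let $\bar\pi$ and $\bar\gamma$ be the $w$-marginals of $\pi$ and $\gamma$.

In the third identity take $\phi=v_k\phi_1(P_nv/r)\phi_0(P_nw)$, where $\phi_0,\phi_1\in C_c^\infty$ and $\phi_1=1$ near the origin. Let $r\to\infty$ and use the independence just proved. We obtain
$$
\int\p_{u_k}\phi_0\,\dif\hat\pi=\int\phi_0\,(\omega_k^2u_k-b_k\eta_k-F_k)\,\dif\hat\pi.
$$
Let $\sH_n(w)=\frac12\|\Omega P_nu\|^2+\frac12\|\Lambda^{1/2}P_n\eta\|^2$. Together with the second identity in \eqref{ibp}, this gives
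\begin{equation}\label{kms}
\int\nabla\phi_0\,\dif\hat\pi=\int\phi_0\,\big[\nabla\sH_n-P_n(F,g(y))\big]\dif\hat\pi.
\end{equation}

\noindent{\bf Step 3.} We bound the entropy. Let $\bar\pi_n$ and $\bar\gamma_n\propto e^{-\sH_n}$ be the images of $\bar\pi$ and $\bar\gamma$ under $P_n$. Let $Z_n$ be the conditional expectation of $P_n(F,g(y))$ given $P_nw$ under $\hat\pi$. Then $|Z_n|\le C$.

By \eqref{kms}, the distributional gradient of $\bar\pi_n$ is the locally finite measure $(Z_n-\nabla\sH_n)\bar\pi_n$. It follows that $\bar\pi_n$ is absolutely continuous, and that $\varrho_n=\dif\bar\pi_n/\dif\bar\gamma_n$ lies in $W^{1,1}_{\rm loc}$ with $\nabla\varrho_n=Z_n\varrho_n$. By (H), the Hessian of $\sH_n$ has a positive lower bound which does not depend on $n$. The logarithmic Sobolev inequality gives
$$
\Ent(\bar\pi_n|\bar\gamma_n)\le C\int|Z_n|^2\dif\bar\pi_n\le C.
$$
Letting $n\to\infty$, we get $\Ent(\pi|\gamma)=\Ent(\bar\pi|\bar\gamma)\le C$. By \eqref{entin} and Fernique's theorem, $\int(\|u\|+\|y\|)\dif\pi\le C$. Since $\Phi$ has linear growth, $\Ent(\pi|\mu)\le C$.

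\vspace{1mm}
\noindent{\bf Step 4.} We identify the conditional law of $y$. Let $\varrho=\dif\pi/\dif\mu$, which is a function of $w$. Identity \eqref{kms} holds for all $n$, and its coefficients are integrable. By a monotone class argument, its $y$-components extend to test functions $\phi_0(P_ny)\phi_2(u,\Pi_{n+1}y)$ with $\phi_2$ bounded and measurable.

Therefore, for almost every $(u,\Pi_{n+1}y)$, the conditional law of $P_ny$ under $\pi$ has logarithmic gradient $-\nabla_{P_ny}(\sH_n+\Phi)$. So it is proportional to $e^{-\sH_n-\Phi}$, and it agrees with the conditional law under $\mu$. This means that $\varrho$ does not depend on $P_ny$, for any $n$. The measure $\mu$ is equivalent to $\gamma$, under which the $y_k$ are independent given $u$. By Kolmogorov's zero-one law, $\varrho$ is a function of $u$ alone. This proves (ii). \qed

\subsection{Proof of Theorem \ref{main2}}
Let $\pi$ and $\hat\pi$ be as above. In case (C2), the map $(u,v,y)\mapsto f(u)$ is continuous from $\cX$ to $\mathbb B$. Its graph is closed and carries all the occupation measures of $(X,f(U))$. Hence $F=f(u)$ holds $\hat\pi$-almost surely. If $f=0$, this is true in case (C1) as well.

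The bracket in \eqref{kms} is then the gradient of $\sH_n+\Phi$ with respect to $P_nw$. The argument of Step 4, applied to $P_nw$ in place of $P_ny$, shows that $\varrho=\dif\pi/\dif\mu$ does not depend on $P_nw$, for any $n$. The pairs $(u_k,y_k)$ are independent under $\gamma$, so $\varrho$ is constant by the zero-one law. Thus $\pi=\mu$.

Almost surely, every sequence $T_j\to\infty$ therefore has a subsequence along which $\pi_{T_j}\to\mu$. Hence $\pi_T\to\mu$ weakly on $\cX$. \qed

\begin{thebibliography}{99}

\bibitem{BDL} N. Barashkov, G. Di Ges\`u and P. Laarne, \emph{$L^2$ convergence rates for singular stochastic wave dynamics}, arXiv:2610.17815.

\bibitem{BD} V. Barbu and G. Da Prato, \emph{The stochastic nonlinear damped wave equation}, Appl. Math. Optim. \textbf{46} (2002), 125--141.

\bibitem{Ba} A. R. Barron, \emph{Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems}, Bayesian Statistics 6, Oxford Univ. Press, 1999, 27--52.

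\bibitem{BR} V. I. Bogachev and M. R\"ockner, \emph{Regularity of invariant measures on finite and infinite dimensional spaces and applications}, J. Funct. Anal. \textbf{133} (1995), 168--223.

\bibitem{BDV} D. Boyanovsky, C. Destri and H. J. de Vega, \emph{The approach to thermalization in the classical $\phi^4$ theory in $1+1$ dimensions: energy cascades and universal scaling}, arXiv:hep-ph/0306124.

\bibitem{Br} C.-E. Br\'ehier, \emph{Strong and weak orders in averaging for SPDEs}, Stochastic Process. Appl. \textbf{122} (2012), 2553--2593.

\bibitem{CFL} E. A. Carlen, J. Fr\"ohlich and J. Lebowitz, \emph{Exponential relaxation to equilibrium for a one-dimensional focusing non-linear Schr\"odinger equation with noise}, Comm. Math. Phys. \textbf{342} (2016), 303--332.

\bibitem{CF} S. Cerrai and M. Freidlin, \emph{Averaging principle for a class of stochastic reaction-diffusion equations}, Probab. Theory Related Fields \textbf{144} (2009), 137--177.

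\bibitem{EPR} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet, \emph{Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures}, Comm. Math. Phys. \textbf{201} (1999), 657--697.

\bibitem{FFL} J. Fritz, T. Funaki and J. L. Lebowitz, \emph{Stationary states of random Hamiltonian systems}, Probab. Theory Related Fields \textbf{99} (1994), 211--236.

\bibitem{FWLL1} H. Fu, L. Wan, J. Liu and X. Liu, \emph{Strong convergence rate in averaging principle for stochastic hyperbolic-parabolic equations with two time-scales}, arXiv:1611.09080.

\bibitem{FWLL2} H. Fu, L. Wan, J. Liu and X. Liu, \emph{Weak order in averaging principle for stochastic wave equations with a fast oscillation}, arXiv:1701.07984.

\bibitem{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields \textbf{149} (2011), 223--259.

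\bibitem{HP} U. G. Haussmann and \'E. Pardoux, \emph{Time reversal of diffusions}, Ann. Probab. \textbf{14} (1986), 1188--1205.

\bibitem{Je} J. H. Jeans, \emph{On the partition of energy between matter and aether}, Philos. Mag. \textbf{10} (1905), 91--98.

\bibitem{Le} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem{LL} R. Liu and K. Lu, \emph{Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise}, arXiv:2608.28459.

\bibitem{LWXZZ} Z. Liu, D. Wei, S. Xiang, Z. Zhang and J.-C. Zhao, \emph{Exponential mixing for random nonlinear wave equations: weak dissipation and localized control}, arXiv:2407.15058.

\bibitem{LZ} T. J. Lyons and W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque \textbf{157--158} (1988), 249--271.

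\bibitem{Ma} D. Martirosyan, \emph{Exponential mixing for the white-forced damped nonlinear wave equation}, Evol. Equ. Control Theory \textbf{3} (2014), 645--670.

\bibitem{OVY} S. Olla, S. R. S. Varadhan and H.-T. Yau, \emph{Hydrodynamical limit for a Hamiltonian system with weak noise}, Comm. Math. Phys. \textbf{155} (1993), 523--560.

\bibitem{RT} L. Rey-Bellet and L. E. Thomas, \emph{Low regularity solutions to a gently stochastic nonlinear wave equation in nonequilibrium statistical mechanics}, Stochastic Process. Appl. \textbf{115} (2005), 1041--1059.

\bibitem{RXY} M. R\"ockner, L. Xie and L. Yang, \emph{Averaging principle and normal deviations for multi-scale stochastic hyperbolic-parabolic equations}, arXiv:2011.05571.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{To} L. Tolomeo, \emph{Unique ergodicity for a class of stochastic hyperbolic equations with additive space-time white noise}, Comm. Math. Phys. \textbf{377} (2020), 1311--1347.

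\bibitem{WT} Y. Wang and L. E. Thomas, \emph{Stationary state solutions for a gently stochastic nonlinear wave equation with ultraviolet cutoffs}, arXiv:1005.1006.

\end{thebibliography}

\end{document}
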